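\documentclass{amsart}

\usepackage{amssymb,amsmath}
\usepackage{mathrsfs}
\renewcommand{\mathcal}{\mathscr}
\usepackage{paralist}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\p}{\partial}
\newcommand{\ideal}[1]{{\left\langle #1\right\rangle}}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\rank}{rank}
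\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}

\begin{document}

\title{Adjoint divisors for stable maps of arbitrary corank}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Mond and Schulze proved that the image of a stable germ $(\CC^n,0)\to(\CC^{n+1},0)$ of corank $1$ becomes a free divisor when an adjoint divisor is added, and found that this fails in higher corank.
We show that in corank $r$ one should add $r$ adjoints.
If the germ has multiplicity $k$ and $n\geq(r+1)(k-1)$, which is automatic in corank $1$, then the union of the image with $r$ general adjoints is free.
Among adjoints in general position fewer than $r$ never suffice, and we determine the exact range of $n$.

We also prove a converse to the theorem of Mond and Schulze.
For a finitely determined germ with $n\geq3$, the union of the image with one adjoint is free only if the germ is stable of corank at most $1$.
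\end{abstract}

\subjclass{32S25, 58K20, 58K25, 13D45}
\keywords{free divisor, adjoint divisor, stable map, corank, conductor}

\maketitle
\tableofcontents

\section{Introduction}

A reduced hypersurface $E$ in a complex manifold is a \emph{free divisor}, in the sense of K.~Saito~\cite{Sai80}, if the sheaf $\Der(-\log E)$ of vector fields tangent to its regular part is locally free.
Plane curves, normal crossing divisors and discriminants of versal deformations of isolated complete intersection singularities have this property.
Images of stable maps $\CC^n\to\CC^{n+1}$ usually do not, the Whitney umbrella being the first example.
One may then look for further components whose addition restores freeness.
Damon and Pike~\cite{DP14} use completions of this kind to compute vanishing topology, and several general constructions are due to Buchweitz and Conca~\cite{BC13}.

Let $X:=(\CC^n,P)$ be the germ of $\CC^n$ at a finite set $P$, and let
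\[
f\colon X\to T:=(\CC^{n+1},0)
\]
be finite and generically one-to-one, with reduced image $D=V(h)$.
The conductor of $\OO_D\subset\OO_X$ is a principal ideal of $\OO_X$, see \cite{Pie79} and \cite{MP89}.
As in \cite{MS13}, we call $a\in\OO_T$ an \emph{adjoint equation} if $a\circ f$ generates this ideal, and we call $A=V(a)$ an \emph{adjoint divisor}.

Mond and Schulze~\cite[Thm.~1.1]{MS13} showed that $D+A$ is free when $f$ is a stable mono-germ of corank $1$.
Their proof applies to $a$ the liftable vector fields listed by Houston and Littlestone~\cite{HL09}.
They found by computation that $D+A$ is not free for the simplest stable germ of corank $2$, deduced failure in higher corank, and noted that the statement also fails in general for unstable germs (see \cite[Ex.~2.4]{MS13}).
Their companion theorem on discriminants of weighted homogeneous functions was carried over to Coxeter groups in \cite{GMS12}.
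A different free completion of the corank $1$ images is due to Damon~\cite[Ex.~8.4]{Dam98}.
\smallskip

In this paper we remove the restriction on the corank, by allowing several adjoints.
Write $Q:=\OO_X/\mm_T\OO_X$ for the local algebra of $f$ and $k:=\dim_\CC Q$ for its multiplicity.
The corank of a multi-germ is the largest of the coranks at the points of $P$.

\begin{thm}\label{main}
Let $f$ be stable, of corank $r$ and multiplicity $k$, and let $s\geq\max\{r,1\}$.
If $n\geq(s+1)(k-1)$, then $D+A_1+\dots+A_s$ is a free divisor for general adjoint divisors $A_1,\dots,A_s$.
\end{thm}

Here ``general'' refers to a non-empty Zariski open condition on a finite jet of the equations.
For $s=r$ the inequality holds for every stable mono-germ of corank $1$, and for the corank $2$ germ just mentioned.
Any stable germ satisfies it after multiplication by the identity map of a suitable $\CC^m$.
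In particular every finite germ has an unfolding to which the theorem applies.

To say in what sense Theorem~\ref{main} is sharp, let $a_1,\dots,a_s$ be adjoint equations and consider the units
\[
\gamma_i:=(a_i\circ f)/(a_1\circ f)\in\OO_X.
\]
Where $D$ consists of two transversal smooth sheets, a point of $\Sing D$ has two preimages $x$ and $x'$.
The number $\gamma_i(x)/\gamma_i(x')$ is then the cross ratio of the tangent hyperplanes to the two sheets, to $A_1$ and to $A_i$.
We say that the adjoints are \emph{in general position} if the following holds outside an analytic subset of codimension at least $3$ in $T$.
\begin{enumerate}[(G1)]
\item At a point not on $D$, those $a_i$ which vanish have independent differentials.
\item At a singular point, $D$ consists of two transversal smooth sheets, and the cross ratios $\gamma_i(x)/\gamma_i(x')$, $i=2,\dots,s$, have independent differentials along $\Sing D$.
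\end{enumerate}
If $f$ is stable and $s\leq n$, any $s$ adjoints can be perturbed into general position (see Remark~\ref{perturb}).

\begin{thm}\label{sharp}
Let $f$ be stable, of corank $r$ and multiplicity $k$.
Let $s\geq1$, and let $e_s$ be the integer defined in \eqref{es}.
There are adjoints in general position for which $D+A_1+\dots+A_s$ is free if and only if
\[
s\geq r\quad\text{and}\quad n\geq(s+1)(k-1)-e_s.
\]
In that case general adjoints have both properties.
For $s\geq r$ one has $0\leq e_s\leq k-1$.
\end{thm}

Thus the corank is the least number of adjoints in general position that can make the image free.
The condition on $n$ cannot be omitted: there is a stable germ of corank $2$ with $n=11$ for which $n\geq12$ is required (see Example~\ref{exs}.\eqref{I33}).

For a single adjoint we no longer assume stability, and obtain a converse to the theorem of Mond and Schulze.

\begin{thm}\label{one}
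Let $f$ be finite and generically one-to-one, and let $A=V(a)$ be an adjoint divisor.
\begin{enumerate}[(a)]
\item If $f$ is stable of corank at most $1$, then $D+A$ is free.
\item Suppose that $D$ has normal crossings in codimension $1$, and that the hypersurface defined by $a$ is normal outside $D$.
If $D+A$ is free, then $f$ is stable of corank at most $1$.
\item The two suppositions in \emph{(b)} hold for every adjoint if $f$ is stable outside a subset of codimension at least $4$ in $T$.
\end{enumerate}
In particular, if $f$ is finitely determined and $n\geq3$, then $D+A$ is free if and only if $f$ is stable of corank at most $1$.
\end{thm}

Part (a) is \cite[Thm.~1.1]{MS13}, stated for multi-germs; the proof given here needs no list of liftable vector fields.
Neither supposition in (b) can be dropped, and the last assertion is false for $n=2$ (see Example~\ref{special}).
This also shows that adjoints in special position may produce free divisors for other reasons.
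We do not classify those.
\smallskip

All three theorems rest on one criterion.
The Poincar\'e residue of $a_i\,dy/h$, where $dy$ is a volume form on $T$, is a volume form $\omega_i$ on $X$, and $\omega_i=\gamma_i\omega_1$.
We call the system $(f;a_1,\dots,a_s)$ \emph{stable} if, for every $\eta\in\Theta(f)$ and all $n$-forms $\alpha_1,\dots,\alpha_s$ on $X$, the equations
\begin{equation}\label{stab}
\eta=tf(\xi)+\omega f(\delta),\qquad\alpha_i=\mathrm{Lie}_\xi\,\omega_i+(b_i\circ f)\,\omega_i,\quad i=1,\dots,s,
\end{equation}
have a solution with $\xi\in\Theta_X$, $\delta\in\Theta_T$ and $b_i\in\OO_T$.
This is Mather's infinitesimal stability for the map together with the forms, each form being taken up to a unit of $\OO_T$.

\begin{thm}\label{crit}
Let $f$ be finite and generically one-to-one, and let $a_1,\dots,a_s$ be adjoint equations.
The following are equivalent.
\begin{enumerate}
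\item The adjoints are in general position and $D+A_1+\dots+A_s$ is free.
\item The system $(f;a_1,\dots,a_s)$ is stable, and the map $(f,\gamma_2,\dots,\gamma_s)\colon X\to\CC^{n+s}$ has corank at most $1$.
\end{enumerate}
\end{thm}

The idea of differentiating an adjoint equation and then comparing depths comes from \cite[Prop.~3.9]{MS13}.
It is used there for divisors $D$ which are already free, and \cite[Rem.~3.10]{MS13} explains why images need further input.
We differentiate the meromorphic functions $a_i/h$ along all vector fields, logarithmic or not, and compute the depth of the resulting module by local cohomology.
This is done in \S\ref{res}.
In \S\ref{stable} we decide when stable systems exist, and \S\ref{single} deals with a single adjoint.

\subsection*{Notation}

We use coordinates $x_1,\dots,x_n$ centred at each point of $P$, and $y_1,\dots,y_{n+1}$ on $T$, with volume forms $dx$ and $dy$.
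Divergences refer to these forms, and $\p_j:=\p/\p y_j$.
We write $\Theta_X$, $\Theta_T$ and $\Theta(f)=\OO_X^{n+1}$ for the modules of vector fields on $X$, on $T$ and along $f$, and put $tf(\xi):=(\xi(f_j))_j$ and $\omega f(\delta):=\delta\circ f$.
Functions on $T$ act on $\OO_X$ through $f$.
The germ $f$ is \emph{stable} if $\Theta(f)=tf(\Theta_X)+\omega f(\Theta_T)$.
A field $\delta$ is \emph{liftable} if $\omega f(\delta)=tf(\xi)$ for some $\xi$, which is then unique.
Projective dimension over $\OO_T$ is denoted by $\pd$.

We use the following standard facts, see \cite{Mat69} and \cite{MNB20}.
Stability is an open condition, and a finitely determined germ is stable away from $0\in T$.
The image of a stable germ has normal crossings in codimension $1$, that is, outside a subset of codimension at least $3$ in $T$.
Its points of corank at least $2$ form a set of codimension at least $6$ in $X$.

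\section{Residues of adjoints}\label{res}

Throughout this section $D$ is assumed to have normal crossings in codimension $1$.
Then $f$ is an immersion outside a subset of codimension at least $2$ in $X$.

Let $\calF\subset\OO_T$ be the ideal of all $a$ such that $a\circ f$ lies in the conductor.
By Piene~\cite[\S3]{Pie79}, the conductor is generated over $\OO_X$ by the function $\lambda$ for which
\begin{equation}\label{piene}
(\p_jh)\circ f=(-1)^{j-1}\lambda M_j,\qquad
M_j:=\frac{\p(f_1,\dots,\widehat{f_j},\dots,f_{n+1})}{\p(x_1,\dots,x_n)}.
\end{equation}

\begin{lem}\label{hm}
$h\in\mm_T\calF$.
\end{lem}

\begin{proof}
Take a minimal system of generators of $\OO_X$ over $\OO_T$ which contains $1$.
The corresponding minimal presentation matrix is square, has entries in $\mm_T$, and its determinant is a reduced equation of $D$ (see \cite[Prop.~3.1]{MP89}).
Deleting the row of the generator $1$ leaves a presentation of $\OO_X/\OO_D$.
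The maximal minors of the latter annihilate $\OO_X/\OO_D$, so they lie in $\calF$.
Now expand the determinant along the deleted row.
\end{proof}

Put $\calH:=\OO_T[1/h]/\OO_T$.
For $c\in\OO_X$ choose $a\in\calF$ with $a\circ f=c\lambda$, and let $[c]\in\calH$ be the class of $a/h$.
The map $c\mapsto[c]$ is an $\OO_T$-linear isomorphism of $\OO_X$ onto $h^{-1}\calF/\OO_T$.
By \eqref{piene}, the Poincar\'e residue of $a\,dy/h$ is $c\,dx$.
So $[c]$ depends only on the form $c\,dx$, and we are free to change coordinates on $X$.

\begin{lem}\label{ibp}\
\begin{enumerate}[(a)]
\item For $\xi\in\Theta_X$ we have $\sum_j\p_j[\xi(f_j)]=[\dv\xi]$.
\item If $\eta\in\Theta(f)$ and $\sum_j\p_j[\eta_j]$ has at most a simple pole along $D$, then $\eta\in tf(\Theta_X)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) A meromorphic function which is holomorphic outside $\Sing D$ is holomorphic.
So we may work near a smooth point of $D$, where $\xi$ lifts some field $\delta=\sum_j\delta_j\p_j$ tangent to $D$.
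The residue is invariant under the flow of $\delta$, and hence commutes with Lie derivatives.
Let $\phi$ represent $[1]$, so that $\phi\,dy$ has residue $dx$.
The Lie derivatives of these two forms are $\sum_j\p_j(\delta_j\phi)\,dy$ and $(\dv\xi)\,dx$.
Since $\delta_j\phi$ represents $[\xi(f_j)]$, the claim follows.

(b) By \eqref{piene}, the vanishing of the double pole means that $\lambda^2\sum_j(-1)^{j-1}M_j\eta_j=0$.
Wherever $f$ is an immersion, it follows that $\eta=tf(\xi)$ for a unique holomorphic $\xi$.
By Hartogs' theorem $\xi$ extends to $X$.
\end{proof}

Now fix adjoint equations $a_1,\dots,a_s$, and set
\[
\phi_i:=a_i/h,\qquad g_i:=(a_i\circ f)/\lambda.
\]
The $g_i$ are units of $\OO_X$, and all $s$-tuples of units arise in this way.
The function $\phi_i$ represents $[g_i]$, and we have $\omega_i=g_i\,dx$ and $\gamma_i=g_i/g_1$.

Make $\calE:=\Theta(f)\oplus\OO_X^s$ into an $\OO_T$-module by the rule
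\begin{equation}\label{twist}
u*(\eta,c):=\bigl(u\eta,\,(uc_i+\eta(u)g_i)_i\bigr),\qquad\eta(u):=\sum_j\eta_j\,\p_ju.
\end{equation}
It is an extension of $\Theta(f)$ by $\OO_X^s$.
Hence it is a finite Cohen--Macaulay module of dimension $n$, annihilated by $h^2$.
By the Leibniz rule, the maps
\begin{align*}
\theta\colon\Theta_X&\to\calE,&\theta(\xi)&:=\bigl(tf(\xi),\,(\dv(g_i\xi))_i\bigr),\\
\sigma\colon\calE&\to\calH^s,&\sigma(\eta,c)&:=\Bigl(\sum_j\p_j[g_i\eta_j]-[c_i]\Bigr)_i
\end{align*}
are $\OO_T$-linear.
For $s=1$ they come from the terms of order at most $1$ in the usual presentation of the $\mathcal{D}$-module direct image of $\OO_X$ (see \cite[\S1.5]{HTT08}), but we shall not need this.

Lemma~\ref{ibp}.(a), applied to $g_i\xi$, gives $\sigma\theta=0$.
If $\sigma(\eta,c)=0$, then $\eta=tf(\xi)$ by Lemma~\ref{ibp}.(b).
The difference $(\eta,c)-\theta(\xi)$ then lies in $\OO_X^s$, on which $\sigma$ is injective, so it is zero.
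With $\calN:=\sigma(\calE)$, and $\calP$ the preimage of $\calN$ in $\OO_T[1/h]^s$, we obtain exact sequences
\begin{equation}\label{seq}
0\to\Theta_X\xrightarrow{\theta}\calE\xrightarrow{\sigma}\calN\to0,\qquad
0\to\OO_T^s\to\calP\to\calN\to0.
\end{equation}
The module $\calP$ is finite and torsion free.
The corank enters through the next result.

\begin{prp}\label{depth}
We have $\pd\calP\leq1$ if and only if $(f,\gamma_2,\dots,\gamma_s)$ has corank at most $1$.
\end{prp}

\begin{proof}
By the second sequence in \eqref{seq}, $\pd\calP\leq1$ if and only if $\pd\calN\leq1$, that is, if and only if $\calN$ has depth $n$.
As $\Theta_X$ and $\calE$ have depth $n$, this means that the map $H^n_{\mm_T}(\theta)$ on local cohomology is injective.

We compute this map from the \v Cech complex of a system of parameters of $\OO_D$, lifted to $\OO_T$.
The formulas for $*$ and $\theta$ still make sense once an element of $\OO_T$ is inverted in $\OO_X$, and they describe the localizations of $\calE$ and $\theta$.
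Therefore $H^n_{\mm_T}(\theta)$ is given by the same formula as $\theta$, applied to vector fields $\xi$ with coefficients in $H^n_{\mm_T}(\OO_X)$.
This module is a direct sum over the points of $P$, which we treat one at a time.
Each summand is
\[
\Delta=\frac1{x_1\cdots x_n}\,\CC[x_1^{-1},\dots,x_n^{-1}],
\]
with its usual action of functions and derivations.

Put $\zeta:=g_1\xi$.
Since $\dv(g_i\xi)=\gamma_i\dv\zeta+\zeta(\gamma_i)$, the kernel is described by the equations
\begin{equation}\label{ker}
\dv\zeta=0,\qquad\zeta(u)=0\quad\text{for each component $u$ of }(f,\gamma_2,\dots,\gamma_s).
\end{equation}

Suppose that the corank is at most $1$.
We may take $x_2,\dots,x_n$ to be components of the map, up to constants.
Then \eqref{ker} gives $\zeta=c\,\p_{x_1}$ with $\p_{x_1}c=0$.
But $\p_{x_1}$ is injective on $\Delta$, so $\zeta=0$.

Suppose that the corank is at least $2$.
We may assume that $\p_{x_1}u$ and $\p_{x_2}u$ vanish at the point for every component $u$.
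Then they annihilate $\varepsilon:=1/(x_1\cdots x_n)\in\Delta$.
The non-zero field $\zeta:=(\p_{x_2}\varepsilon)\p_{x_1}-(\p_{x_1}\varepsilon)\p_{x_2}$ has divergence zero, and
\[
\zeta(u)=\p_{x_2}(\varepsilon\,\p_{x_1}u)-\p_{x_1}(\varepsilon\,\p_{x_2}u)=0.
\]
So it satisfies \eqref{ker}.
\end{proof}

We now relate $\calP$ to the reduced divisor $E:=D\cup A_1\cup\dots\cup A_s$, by means of the $\OO_T$-linear map
\[
\kappa\colon\Theta_T\oplus\OO_T^s\to\calP,\qquad\kappa(\delta,b):=\bigl(\delta(\phi_i)+b_i\phi_i\bigr)_i.
\]
It does take values in $\calP$, because the class of $\kappa(\delta,b)$ in $\calH^s$ is
\begin{equation}\label{class}
\sigma\bigl(\omega f(\delta),\,((\dv\delta-b_i)g_i)_i\bigr).
\end{equation}
Let $\bar Q:=Q/\CC$ be the quotient of $Q$ by the constants, a vector space of dimension $k-1$.
For a liftable field $\delta$ with lift $\xi$, put
\begin{equation}\label{psi}
\Psi(\delta):=\bigl(\mathrm{Lie}_\xi\,\omega_i/\omega_i\bigr)_i=\bigl(\dv\xi+\xi(g_i)/g_i\bigr)_i\in\bar Q^s.
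\end{equation}
Note that $\Psi(u\delta)=u(0)\Psi(\delta)$ for $u\in\OO_T$.

\begin{prp}\label{kappa}
The kernel of $\kappa$ is isomorphic to $\Der(-\log E)$.
Moreover, the following are equivalent:
\begin{enumerate}
\item $\kappa$ is surjective;
\item the system $(f;a_1,\dots,a_s)$ is stable;
\item $f$ is stable and $\Psi$ is surjective.
\end{enumerate}
\end{prp}

\begin{proof}
Since $a_i\circ f$ is not a zero divisor, $a_i$ and $h$ are coprime.
So $\delta(\phi_i)/\phi_i$ is holomorphic exactly when $\delta$ is tangent to every component of $D\cup A_i$.
This proves the first assertion.

The module $\calP$ contains $(h^{-1}\calF)^s$, so $\OO_T^s\subset\mm_T\calP$ by Lemma~\ref{hm}.
By Nakayama's lemma, $\kappa$ is surjective if and only if the induced map to $\calN$ is.
By \eqref{seq} and \eqref{class}, this means that every element of $\calE$ has the form
\[
\theta(\xi)+\bigl(\omega f(\delta),(b_ig_i)_i\bigr),
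\]
which is \eqref{stab}.
Thus (1) and (2) are equivalent.

The first equation of \eqref{stab} is always solvable exactly when $f$ is stable.
Granted this, the system is stable if and only if the tuples $(\dv\xi+\xi(g_i)/g_i+b_i)_i$, with $\xi$ a lift and $b_i\in\OO_T$, fill $\OO_X^s$.
These tuples form an $\OO_T$-submodule.
By Nakayama's lemma it is all of $\OO_X^s$ if and only if $\Psi$ is surjective.
\end{proof}

For small representatives, $\kappa$ is a map of coherent sheaves.
Its stalk at $y\in D$ is the map attached to the multi-germ of $f$ at $f^{-1}(y)$.

\begin{lem}\label{support}
The adjoints are in general position if and only if the support of $\coker\kappa$ has codimension at least $3$ in $T$.
\end{lem}

\begin{proof}
Outside $D$ we have $\calP=\OO_T^s$, and surjectivity of $\kappa$ at a point is the condition in (G1).
At a smooth point of $D$ the germ $f$ is stable and $\bar Q=0$, so $\kappa$ is surjective.

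It remains to consider a point where $D=V(y_1y_2)$.
Here $f$ is stable, and the liftable fields are generated by $y_1\p_1$, $y_2\p_2$ and $\p_3,\dots,\p_{n+1}$.
Use the restrictions of the $y_j$ as coordinates on the two sheets, and identify $\bar Q$ with $\CC$ by taking the difference of the values at the two preimages $x$ and $x'$.
Then $\Psi$ sends the first two generators to $\pm(1,\dots,1)$.
For $j\geq3$ it sends $\p_j$ to the vector with entries $\p_j\log\bigl(g_i(x)/g_i(x')\bigr)$.
Subtracting the first entry from the others, we see that surjectivity of $\Psi$ is the condition in (G2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{crit}]
Each of the two conditions implies that $D$ has normal crossings in codimension $1$, so the results above apply.
Let $G$ be the image of $\kappa$.
By Proposition~\ref{kappa}, $E$ is free if and only if $\pd G\leq1$.

Assume (2).
Then $G=\calP$, and $E$ is free by Proposition~\ref{depth}.
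By Lemma~\ref{support} the adjoints are in general position.
In particular $ha_1\cdots a_s$ is reduced, so that $E=D+A_1+\dots+A_s$.

Assume (1), and suppose that $G\neq\calP$.
Let $\mathfrak p$ be a minimal prime of $\calP/G$; its height is at least $3$ by Lemma~\ref{support}.
The module $(\calP/G)_{\mathfrak p}$ has depth $0$, while $\calP_{\mathfrak p}$ has positive depth, being torsion free.
Hence $G_{\mathfrak p}$ has depth $1$.
By the Auslander--Buchsbaum formula $\pd G\geq2$, a contradiction.
So $G=\calP$ and $\pd\calP\leq1$, and (2) follows from Propositions~\ref{kappa} and \ref{depth}.
\end{proof}

\begin{rmk}\label{perturb}
If $s\leq n$, arbitrarily small changes bring the adjoints into general position.
Choose a normal crossing point on each component of $\Sing D$.
The $1$-jets of the $g_i$ at its two preimages can be varied at will by adding polynomials of degree at most $3$, and $\dim\Sing D=n-1\geq s-1$.
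So (G2) holds after adding small general polynomials of this kind.
Next replace $a_i$ by $a_i-c_ih$ with $c_i\in\CC$, which does not alter $g_i$.
By Sard's theorem, applied on $T\setminus D$ to all subfamilies of $(\phi_1,\dots,\phi_s)$, (G1) holds for almost all $c$.
\end{rmk}

\section{Images of stable maps}\label{stable}

In this section $f$ is stable.
By Theorem~\ref{crit} and Proposition~\ref{kappa}, we have to decide when the $g_i$ can be chosen so that $\Psi$ is surjective.
We first compute $\Psi$ on the liftable fields which vanish at the origin.
The remaining fields turn out to contribute arbitrary vectors, and their number grows with $n$.

Regard $f$ as a column vector, and consider the $\OO_X$-module
\[
\calK:=\bigl\{(\xi,B)\in\Theta_X\oplus\OO_X^{(n+1)\times(n+1)}\bigm|tf(\xi)=Bf\bigr\}.
\]
Each $\beta=(\xi,B)\in\calK$ induces a derivation of $Q$, again denoted by $\xi$, and every element of $\Der Q:=\Der_\CC(Q,Q)$ arises in this way.
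Define
\[
L(\beta):=\dv\xi-\tr B\in Q,\qquad
\Psi_0(\beta):=\bigl(L(\beta)+\xi(g_i)/g_i\bigr)_i\in\bar Q^s.
\]
The map $\Psi_0$ depends only on the classes of the $g_i$ in $Q$, and
\begin{equation}\label{leibniz}
L(u\beta)=uL(\beta)+\xi(u)\quad\text{for }u\in\OO_X.
\end{equation}

\begin{lem}\label{lift}\
\begin{enumerate}[(a)]
\item The values at $0$ of the liftable fields form a vector space of dimension
\[
m=n+1-k-\dim\Der Q.
\]
\item The liftable fields vanishing at $0$ are mapped by $\Psi$ onto $\Psi_0(\calK)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The map $Q^n\to Q^{n+1}$ induced by $tf$ has kernel $\Der Q$, so its cokernel has dimension $k+\dim\Der Q$.
By stability, $\omega f$ maps $\Theta_T/\mm_T\Theta_T$ onto this cokernel, and
\[
tf(\Theta_X)+\mm_T\Theta(f)=tf(\Theta_X)+\omega f(\mm_T\Theta_T).
\]
So the kernel of this surjection consists of the values at $0$ of liftable fields.

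(b) Let $(\xi,B)\in\calK$, and write the $j$th column of $B$ as $tf(\xi_j)+\omega f(\delta_j)$.
Then $\xi':=\xi-\sum_jf_j\xi_j$ lifts $\delta:=\sum_jy_j\delta_j$.
In $Q$ we have $\xi'(g_i)=\xi(g_i)$ and $\dv\xi'=\dv\xi-\sum_j\xi_j(f_j)$, while $\tr B-\sum_j\xi_j(f_j)$ is constant.
Hence $\Psi(\delta)=\Psi_0(\xi,B)$.
Conversely, if $\xi$ lifts $\sum_jy_j\delta_j$, take for $B$ the matrix with columns $\omega f(\delta_j)$, whose trace is constant in $Q$.
\end{proof}

Let $R\subset Q$ be the ideal generated by the coefficients $c_j$ of all relations $\sum_jc_jf_j=0$ in $\OO_X$.

\begin{lem}\label{rel}
The elements of $\calK$ which induce the zero derivation are mapped by $L$ onto $R$.
If each local factor of $Q$ is a complete intersection, then $R=Q$.
\end{lem}

\begin{proof}
Suppose that $\xi=\sum_jf_j\xi_j$, and let $B_0$ have columns $tf(\xi_j)$.
Then $(\xi,B_0)\in\calK$ and $L(\xi,B_0)=0$.
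The other matrices $B$ with $(\xi,B)\in\calK$ differ from $B_0$ by matrices whose rows are relations, and the traces of these fill $R$.
In the complete intersection case, at each point of $P$ one of the $f_j$ lies in the ideal generated by the other $n$.
This gives a relation with a coefficient equal to $1$.
\end{proof}

For units $\gamma=(\gamma_2,\dots,\gamma_s)$ of $Q$, put
\[
C_\gamma:=\{\xi\in\Der Q\mid\xi(\gamma_2)=\dots=\xi(\gamma_s)=0\}.
\]
Let $\calK_\gamma\subset\calK$ be the preimage of $C_\gamma$, and let $W_\gamma:=L(\calK_\gamma)\subset Q$.
We define
\begin{equation}\label{es}
e_s:=\max_\gamma\bigl(\min\{\dim W_\gamma,\,k-1\}-\dim C_\gamma\bigr).
\end{equation}

Below, a condition on the $g_i$ is called \emph{open} if it is a Zariski open condition on their classes in $\OO_X/\mm_T^2\OO_X$.
It is then also a Zariski open condition on the classes of the $a_i$ in $\calF/\mm_T^2\calF$.

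\begin{prp}\label{exist}
Stability of the system $(f;a_1,\dots,a_s)$ is an open condition.
It holds for some choice of adjoints if and only if $n\geq(s+1)(k-1)-e_s$.
\end{prp}

\begin{proof}
By \eqref{psi}, each $\Psi(\delta)$ is a regular function of the classes of the $g_i$ modulo $\mm_T^2\OO_X$.
So surjectivity of $\Psi$ is open.

Next we find the rank of $\Psi_0$.
After subtracting the first entry from the others, \eqref{leibniz} turns $\Psi_0(\beta)$ into
\begin{equation}\label{triangle}
\bigl(g_1^{-1}L(g_1\beta),\ \xi(\gamma_2)/\gamma_2,\ \dots,\ \xi(\gamma_s)/\gamma_s\bigr).
\end{equation}
Derivations of $Q$ take values in its radical, which contains no non-zero constant.
So the last $s-1$ entries vanish in $\bar Q$ exactly when $\beta\in\calK_\gamma$.
As $g_1\calK_\gamma=\calK_\gamma$, we get
\[
\rank\Psi_0=\dim\Der Q-\dim C_\gamma+\dim\bigl((W_\gamma+\CC g_1)/\CC g_1\bigr).
\]
Keep $\gamma$ fixed and vary $g_1$.
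If $W_\gamma\neq Q$, there is a unit outside $W_\gamma$.
Thus the largest value of the last term is $\min\{\dim W_\gamma,k-1\}$, and the largest rank of $\Psi_0$ is $\dim\Der Q+e_s$.

Choose liftable fields $\delta_1,\dots,\delta_m$ with independent values at $0$, and linear forms $\ell_1,\dots,\ell_m$ on $T$ dual to these values.
By Lemma~\ref{lift}, the image of $\Psi$ is spanned by $\Psi_0(\calK)$ and the $\Psi(\delta_l)$.
Now multiply $g_i$ by $1+\sum_l\ell_lq_{i,l}$, where $q_{i,l}\in\OO_X$.
This leaves $\Psi_0$ unchanged and adds $(q_{i,l})_i$ to $\Psi(\delta_l)$.
So the $m$ vectors $\Psi(\delta_l)$ can be prescribed arbitrarily, and $\Psi$ can be made surjective if and only if
\[
m+\dim\Der Q+e_s\geq s(k-1).
\]
By Lemma~\ref{lift}.(a) this is the stated inequality.
\end{proof}

The uniform bound in Theorem~\ref{main} comes from the following estimate.

\begin{prp}\label{bound}
If $s\geq\max\{r,1\}$, then $0\leq e_s\leq k-1$.
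If $s>r$, then $e_s=\min\{\dim R,k-1\}$.
\end{prp}

\begin{proof}
The upper bound is clear from \eqref{es}.
For the lower bound, note that $r$ functions suffice to complete $f$ to an immersion.
As $s\geq r$, we can choose $\gamma$ and $z\in\OO_X$ such that $(f,\gamma,z)$ is an immersion at every point of $P$.
Write $C:=C_\gamma$ and $W:=W_\gamma$.
Each local factor of $Q$ is generated by $z$ and the $\gamma_i$.
Hence $\xi\mapsto\xi(z)$ is an injective map from $C$ to the radical of $Q$, and $\dim C\leq k-1$.
It remains to show that $\dim W\geq\dim C$.

By Lemma~\ref{rel}, $L$ induces a linear map $C\to Q/R$ with image $W/R$.
Let $C_0$ be its kernel.
Then
\[
\dim W=\dim R+\dim C-\dim C_0,
\]
and we must prove that $\dim C_0\leq\dim R$.

Consider the space $C_0[Y]$ of polynomials with coefficients in $C_0$, and the linear map
\[
\pi\colon C_0[Y]\to Q,\qquad\sum_j\xi_jY^j\mapsto\sum_jz^j\xi_j(z).
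\]
Its kernel $K$ has finite codimension, and $K\cap C_0=0$.
Let $K'$ be the image of $K$ under $d/dY$.
We claim that $\pi(K')\subset R$.

Indeed, let $q=\sum_j\xi_jY^j\in K$.
By Lemma~\ref{rel}, each $\xi_j\in C_0$ is induced by some $\beta_j\in\calK$ with $L(\beta_j)=0$.
The derivation $\sum_jz^j\xi_j$ lies in $C$ and kills $z$, so it is zero.
By \eqref{leibniz} and Lemma~\ref{rel},
\[
\pi(dq/dY)=\sum_jjz^{j-1}\xi_j(z)=L\Bigl(\sum_jz^j\beta_j\Bigr)\in R,
\]
as claimed.

Now $d/dY$ is a surjective endomorphism of $C_0[Y]$ with kernel $C_0$.
Therefore
\[
\codim K'=\codim(K+C_0)=\codim K-\dim C_0,
\]
and so
\[
\dim R\geq\dim\pi(K')=\dim\bigl((K+K')/K\bigr)\geq\codim K-\codim K'=\dim C_0.
\]

Finally, let $s>r$.
For general $g_i$ the rank of $\Psi_0$ is maximal and $(f,\gamma)$ is an immersion.
Then $C_\gamma=0$ and $W_\gamma=R$, which gives the formula for $e_s$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and \ref{sharp}]
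That $(f,\gamma_2,\dots,\gamma_s)$ has corank at most $1$ is an open condition, and it can be met if and only if $s\geq r$.
By Proposition~\ref{exist}, stability of the system is an open condition which can be met if and only if $n\geq(s+1)(k-1)-e_s$.
Two non-empty open conditions can be met simultaneously.
Theorem~\ref{sharp} now follows from Theorem~\ref{crit} and Proposition~\ref{bound}.
Since $e_s\geq0$, it implies Theorem~\ref{main}.
\end{proof}

In the examples below $f$ is a stable mono-germ, and $\mm_Q$ is the maximal ideal of $Q$.
In each of them $R\supset\mm_Q$.
By \eqref{triangle}, for $s=2$ the map $\Psi_0$ is then surjective if and only if the derivations of $Q$, applied to $\gamma_2$, fill $\mm_Q$.

\begin{exa}\label{exs}\
\begin{asparaenum}

\item In corank $1$ we have $Q=\CC\{x\}/\ideal{x^k}$ and $\dim\Der Q=k-1$.
So $n\geq2(k-1)$ by Lemma~\ref{lift}.(a).
For $s\geq2$ the range in Theorem~\ref{sharp} is $n\geq s(k-1)$, and thus a second general adjoint can always be added.
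For the Whitney umbrella $w^2=v^2t$ one may take $a_1=v$ and $a_2=v+w$.
The resulting free divisor $V\bigl(v(v+w)(w^2-v^2t)\bigr)$ has the basis
\[
v\p_v+w\p_w,\quad v(v+w)\p_w+2(w+vt)\p_t,\quad(v+w)(w\p_w+2t\p_t).
\]

\item The corank $2$ germ of \cite[Ex.~2.4]{MS13} is
\[
(u_1,\dots,u_4,x,y)\mapsto(u_1,\dots,u_4,\ x^2+u_1y,\ xy+u_2x+u_3y,\ y^2+u_4x).
\]
Here $n=6$, $Q=\CC\{x,y\}/\ideal{x,y}^2$ and $k=3$, so Theorem~\ref{main} applies with $s=2$.
More precisely, $yf_5-xf_6\in\ideal{u_1,\dots,u_4}$ gives $R\supset\mm_Q$, and every endomorphism of $\mm_Q$ defines a derivation.
Hence $D+A_1+A_2$ is free as soon as $\gamma_2$ is not constant in $Q$.

\item Let $Q=\CC\{x,y\}/\ideal{x^p,y^q}$ with $p,q\geq2$, and take $\gamma_2=1+x+y$.
The multiples of $x\p_x$ and $y\p_y$, applied to $\gamma_2$, fill $\mm_Q$.
So for every stable germ with this algebra, in any dimension, two general adjoints make the image free.

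\item\label{I33} Let $Q=\CC\{x,y\}/\ideal{xy,x^3+y^3}$, so that $r=2$ and $k=6$.
A basis of $\Der Q$ is
\[
x\p_x+y\p_y,\quad x^2\p_x,\quad y^2\p_y,\quad y^2\p_x+x^2\p_y,\quad x^3\p_x,\quad x^3\p_y.
\]
Mather's construction~\cite{Mat69} therefore gives stable germs with this algebra for all $n\geq11$.
All derivations act on $\mm_Q/\mm_Q^2$ by scalars, so their values on $\gamma_2$ span a space of dimension at most $4$.
Equality holds for $\gamma_2=1+x+y$.
As $R=Q$, we find $e_2=5-2=3$.
Thus two adjoints in general position can make the image free if and only if $n\geq12$.

\end{asparaenum}
\end{exa}

\section{Images with a single adjoint}\label{single}

Let $s=1$.
General position now says that $D$ has normal crossings in codimension $1$, and that the hypersurface defined by $a$ is regular in codimension $1$ outside $D$.
By Serre's criterion, the latter means that it is normal there.

\begin{proof}[Proof of Theorem~\ref{one}]
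(a) If the corank is at most $1$, each local factor of $Q$ has the form $\CC\{x\}/\ideal{x^j}$.
By Lemma~\ref{rel}, $R=Q$, and so $\Psi_0$ is surjective whatever the adjoint.
By Lemma~\ref{lift} and Proposition~\ref{kappa}, the system $(f;a)$ is stable.
Theorem~\ref{crit} shows that $D+A$ is free.

(b) This is the implication from (1) to (2) in Theorem~\ref{crit}.

(c) The hypothesis implies that $D$ has normal crossings in codimension $1$, so \S\ref{res} applies.
Let $Z$ be the support of $\coker\kappa$.
By the proof of (a), $Z$ avoids all points of $D$ over which $f$ is stable of corank at most $1$.
The other points of $D$ form a set of codimension at least $4$ in $T$, because stable points of corank at least $2$ occur only in codimension $7$.
Every component of the germ $Z$ meets the hypersurface $D$, so $Z$ has codimension at least $3$.
By Lemma~\ref{support}, $A$ is in general position.

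A finitely determined germ is stable away from the origin, which has codimension $n+1$.
For $n\geq3$, the last assertion thus follows from (a), (b) and (c).
\end{proof}

\begin{exa}\label{special}\
\begin{asparaenum}

\item For $n=1$ the divisor $D+A$ is a plane curve, and is free whether or not $f$ is stable.
For the cusp $D=V(y_2^2-y_1^3)$, the adjoint $V(y_1)$ is smooth.
So the normal crossing hypothesis in Theorem~\ref{one}.(b) is needed.

\item Let $f$ be the normalization of the union of four planes
\[
D=V\bigl((x+y+z)(x+y-z)(x-y+z)(-x+y+z)\bigr)\subset\CC^3.
\]
It is finitely determined but not stable, and $D$ has normal crossings away from the origin.
On each plane the conductor is generated by the product of the other three linear forms, which is a non-zero constant multiple of $xyz$.
Hence $A=V(xyz)$ is an adjoint.
The arrangement $D+V(yz)$ is of type $A_3$, with exponents $(1,2,3)$, and it cuts out four lines on $V(x)$.
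By the addition theorem (see \cite[Thm.~4.51]{OT92}), $D+A$ is free with exponents $(1,3,3)$; it is the non-Fano arrangement.
Here $A$ is singular along the coordinate axes, which do not lie on $D$.
So the normality hypothesis in Theorem~\ref{one}.(b) is needed, and the last assertion of that theorem does not extend to $n=2$.

\end{asparaenum}
\end{exa}

\end{document}
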